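\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Basic Embeddings and Open Maps of Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic embedding of a compactum $X$ in a product $Y_1\times\cdots\times Y_k$ induces a continuous linear map of $C_p(\bigoplus_i Y_i)$ onto $C_p(X)$. For every $k\ge 3$ this map can fail to be open, which solves a problem of Leiderman, Levin and Pestov. It is open for all Kolmogorov-type embeddings and all Sternfeld embeddings of general type, which solves two problems of Levin. If the map is $c$-good then it must be open when $c<2$, but need not be when $c>3$.
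\end{abstract}

\section{Introduction}

Let $\phi=(\phi_1,\ldots,\phi_k)$ be a continuous map of a compactum $X$ into a product $Y_1\times\cdots\times Y_k$ of compacta, and let $Z$ be the disjoint sum of the $Y_i$. The \emph{induced map} of $\phi$ is the continuous linear map
\[ L_\phi : C_p(Z)\to C_p(X),\qquad L_\phi(g)=\frac1k\sum_{i=1}^k (g\restriction Y_i)\circ\phi_i . \]
When $L_\phi$ is onto, $\phi$ is called a \emph{basic embedding}. We say that a basic embedding is \emph{$\ell$-open} if $L_\phi$ is an open map. (A compactum is a compact metrizable space, $I=[0,1]$, and the subscript $p$ denotes the topology of pointwise convergence. For a map into $\R^k$ take the $Y_i$ to be large compact intervals. By Lemmas~\ref{dual} and~\ref{crit} the choice does not matter.)

Basic embeddings originate in Kolmogorov's work \cite{Kol} on Hilbert's 13th Problem. Ostrand \cite{Ost} showed that every compactum of dimension $n$ has a basic embedding in $\R^{2n+1}$, and Sternfeld \cite{St85} showed that for $n\ge 2$ it has none in $\R^{2n}$. Leiderman, Morris and Pestov \cite{LMP} used the induced maps to prove that continuous linear surjections of $C_p$ spaces can raise dimension.

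There is no Open Mapping Theorem for $C_p$ spaces: Leiderman, Levin and Pestov \cite{LLP} found a continuous linear map of $C_p(I)$ onto itself which is not open (see also \cite{KKS}). On the other hand they proved that every basic embedding with $k=2$ is $\ell$-open, and they asked whether this is so for all $k$. Levin restated the question as Problem~4.1 of \cite{Lev}. He gave a positive answer for Kolmogorov-type embeddings of one dimensional compacta, and for certain embeddings due to Sternfeld. He also singled out two open cases: Sternfeld embeddings of general type (Problem~4.2), and Kolmogorov-type embeddings in higher dimensions (Problem~4.3). We know of no later progress on these three problems, and we solve them here.

\begin{thm}\label{main1} \

(a) Let $T$ be the union of the three segments joining the origin to $(1,1,\frac12)$, $(1,0,1)$ and $(0,1,1)$. The inclusion of $T$ in $I^3$ is basic but not $\ell$-open.

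(b) A compactum $X$ has a basic embedding in $\R^k$ which is not $\ell$-open if and only if $X$ is infinite and $k\ge\max(3,2\dim X+1)$. In this case such embeddings are uniformly dense in $C(X,\R^k)$.
\end{thm}

\begin{thm}\label{main2} \

(a) Every Kolmogorov-type embedding $\phi$ is $\ell$-open. Moreover, for each finite $F\subseteq Z$ there is an $H\subseteq X$ with $|H|\le|F|$ such that every $f\in C(X)$ vanishing on $H$ equals $L_\phi(g)$ for some $g$ vanishing on $F$.

(b) Every Sternfeld embedding of general type is $\ell$-open.
\end{thm}

The definitions are those of \cite{Lev}. An embedding $\phi$ of an $n$ dimensional compactum in $I^{2n+1}$ is of \emph{Kolmogorov type} if for every $\epsilon>0$ there are finite families $\mathcal F_1,\ldots,\mathcal F_{2n+1}$ of closed sets of diameter less than $\epsilon$, such that $\phi_i$ maps distinct members of $\mathcal F_i$ to disjoint sets, and each point is covered by at least $n+1$ of the families. For an arbitrary $\phi$ and $B\subseteq X$, let $S_i(B)$ be the set of points of $B$ which share their $\phi_i$-value with no other point of $B$, and let $E(B)=B\setminus\bigcup_i S_i(B)$. Then $\phi$ is a \emph{Sternfeld embedding of general type} if some finite iterate $E^m(X)$ is empty. Embeddings of both kinds are basic \cite{Ost,St89}.

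Our third theorem concerns a notion from the work of Gartside and Feng \cite{GF} on spaces $\ell$-dominated by $I$. They call a continuous linear map $L$ between $C_p$ spaces over compacta \emph{$c$-good} if $\|L\|\le1$ and every $f$ has a preimage $g$ with $\|g\|\le c\|f\|$, in the supremum norms. Their idea is to work with this constant in place of bare surjectivity. Averaging over many more than $2n+1$ coordinates brings $c$ close to $1$, and $c$ can be kept under control when a space is split into a closed set and its complement. They do not discuss openness, but their constant turns out to bear directly on it. Say that $\phi$ is $c$-good when $L_\phi$ is.

\begin{thm}\label{main3} \

(a) If $c<2$ then every $c$-good embedding is $\ell$-open.

(b) If $c>3$ then every infinite, finite dimensional compactum has a $c$-good embedding in some $\R^k$ which is not $\ell$-open.
\end{thm}

For instance, the $c$-good maps of $C_p(I)$ onto $C_p(I^n)$ in \cite[Theorem~6]{GF} consist of a restriction to a closed set followed by an induced map. So they are open once $c<2$.

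Theorem~\ref{main1} and part~(b) of Theorem~\ref{main3} are proved in Section~\ref{notopen}. In dual form, $c$-goodness bounds the norm of a measure by the norms of its marginals, while $\ell$-openness says that a measure has finite support whenever its marginals do. We give two examples with the first property and without the second. We then transplant them into any infinite, finite dimensional compactum, using an extension theorem for $c$-good embeddings which adds no coordinates.

Theorem~\ref{main2} and part~(a) of Theorem~\ref{main3} are proved in Section~\ref{isopen}. The main step is to apply the estimates behind $c$-goodness to a measure whose atoms have been truncated at height $t$. As $t\to0$, an inequality between norms becomes an inequality between sizes of supports.

The gap in Theorem~\ref{main3} leaves one natural question.

\begin{qu}
What is the supremum of those $c$ for which every $c$-good embedding is $\ell$-open?
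\end{qu}

\section{Constructing Basic Embeddings Which Are Not $\ell$-Open}\label{notopen}

\subsection{$c$-Good Maps, Open Maps and Measures}

Fix a compatible metric $d$ on $X$. For closed $A\subseteq X$ let $C(X;A)$ be the space of continuous functions vanishing on $A$. A \emph{measure} is a finite signed Borel measure, and its norm is the total variation. Thus the measures on $X$ form the dual of the Banach space $C(X)$. A measure is continuous on $C_p(X)$ exactly when its support is finite.

The \emph{marginals} of a measure $\nu$ on $X$ are the measures $\phi_i\nu=\nu\circ\phi_i^{-1}$ on $Y_i$. The adjoint $L_\phi^*$ sends $\nu$ to the measure on $Z$ which is $\frac1k\phi_i\nu$ on $Y_i$. Put
\[ \lambda(\phi)=\inf_{\|\nu\|=1}\|L_\phi^*\nu\|=\inf_{\|\nu\|=1}\ \frac1k\sum_{i=1}^k\|\phi_i\nu\| . \]
The study of basic embeddings through measures is due to Sternfeld (see \cite{St85,St89}), and the next two lemmas are instances of standard duality.

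\begin{lem}\label{dual}
If $\phi$ is $c$-good then $\lambda(\phi)\ge 1/c$. If $\lambda(\phi)>1/c$ then $\phi$ is $c$-good. Hence $\phi$ is a basic embedding if and only if $\lambda(\phi)>0$.
\end{lem}

\begin{proof}
Clearly $\|L_\phi\|\le 1$. A bounded operator $L$ between Banach spaces satisfies $\|L^*\nu\|\ge\delta\|\nu\|$ for all $\nu$ if and only if the image of the open unit ball contains the open ball of radius $\delta$. This holds for some $\delta>0$ if and only if $L$ is onto \cite[Theorem~4.13]{Rud}. All three claims follow by scaling.
\end{proof}

\begin{lem}\label{crit}
A basic embedding $\phi$ is $\ell$-open if and only if every measure on $X$ with finitely supported marginals has finite support.

In that case, for each finite $F\subseteq Z$ there is a measure $\mu$ whose marginals are supported in $F$, and such that $C(X;\supp\mu)\subseteq L_\phi(C(Z;F))$.
\end{lem}

\begin{proof}
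Write $L=L_\phi$. Suppose that $L$ is open and that $\mu$ has finitely supported marginals. Then $\mu\circ L=L^*\mu$ is continuous on $C_p(Z)$. As $L$ is a quotient map, $\mu$ is continuous on $C_p(X)$, and so has finite support.

Conversely, assume the condition on measures and fix a finite $F\subseteq Z$. The subspace $V=L(C(Z;F))$ has finite codimension in $C(X)$. Since it is also the range of a bounded operator on a Banach space, it is norm closed. Its annihilator $V^\perp$ is finite dimensional, and consists of the measures whose marginals are supported in $F$. These all have finite support, so the union $H$ of their supports is finite. A real vector space is not a finite union of proper subspaces, so $H$ is the support of a single $\mu\in V^\perp$. Every member of $C(X;H)$ is annihilated by $V^\perp$, and therefore lies in $V$. This proves the last claim.

Now take $\epsilon>0$. By Lemma~\ref{dual} there is a $\delta>0$ such that each function of norm less than $\delta$ has a preimage of norm less than $\epsilon$. If $|f|<\delta$ on $H$, write $f=f_1+f_2$ with $\|f_1\|<\delta$ and $f_2\in C(X;H)$. Then $f=L(g_1+g_2)$, where $\|g_1\|<\epsilon$ and $g_2\in C(Z;F)$. So the image of $\{g: |g|<\epsilon \text{ on } F\}$ is a neighborhood of zero in $C_p(X)$, and $L$ is open.
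\end{proof}

\subsection{Extending $c$-Good Embeddings}

\paragraph{Separation Gives Lower Bounds}

Let $A\subseteq X$ be closed. Call $\phi$ \emph{$r$-separating modulo $A$} if there are closed sets $G_i^s\supseteq A$, for $1\le i\le k$ and $s=1,2,\ldots$, such that for every $s$:
\begin{itemize}
\item[(S1)] each point of $X$ lies in $G_i^s$ for at least $r$ values of $i$;
\item[(S2)] if $x,x'\in G_i^s$ and $\phi_i(x)=\phi_i(x')$, then either $d(x,x')<1/s$, or both points are at distance less than $1/s$ from $A$.
\end{itemize}
When $A$ is empty the second alternative in (S2) cannot occur, and we just say \emph{$r$-separating}. A Kolmogorov-type embedding is $(n+1)$-separating, as the sets $\bigcup\mathcal F_i$ show. For empty $A$ the next lemma is the familiar dual form of Kolmogorov's estimate (compare \cite{St89}).

\begin{lem}\label{lower}
Let $\phi$ be $r$-separating modulo $A$. Given a measure $\nu$, put $\alpha=\nu\restriction A$ and $\beta=\nu-\alpha$. Then for each $i$,
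\begin{equation}\label{one}
\|\phi_i\nu\|\ \ge\ \|\phi_i\alpha\|+2\limsup_s|\beta|(G_i^s)-\|\beta\| .
\end{equation}
Consequently $\sum_i\|\phi_i\nu\|\ge\sum_i\|\phi_i\alpha\|+(2r-k)\|\beta\|$.
\end{lem}

\begin{proof}
Fix $\eta>0$. By the Hahn decomposition and regularity there are disjoint compact sets $K_+,K_-\subseteq X\setminus A$ such that $\beta\restriction K_+\ge0$, $\beta\restriction K_-\le 0$ and $|\beta|(X\setminus(K_+\cup K_-))<\eta$.

For all large $s$, by (S2), the images under $\phi_i$ of $A$, $K_+\cap G_i^s$ and $K_-\cap G_i^s$ are pairwise disjoint. Let $\beta'$ be the restriction of $\beta$ to $(K_+\cup K_-)\cap G_i^s$. Then $\|\phi_i(\alpha+\beta')\|=\|\phi_i\alpha\|+\|\beta'\|$, and so
\[ \|\phi_i\nu\|\ge\|\phi_i\alpha\|+\|\beta'\|-\|\beta-\beta'\|=\|\phi_i\alpha\|+2\|\beta'\|-\|\beta\| . \]
As $\|\beta'\|\ge|\beta|(G_i^s)-\eta$, this gives (\ref{one}). For the last claim, sum over $i$ and note that $\sum_i|\beta|(G_i^s)\ge r\|\beta\|$ by (S1).
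\end{proof}

\paragraph{Typical Extensions Are $c$-Good}

We need Ostrand's covering theorem \cite{Ost} in the following form. If $X$ is a compactum, $\dim X\le n<k$ and $\epsilon>0$, then there are finite families $\mathcal F_1,\ldots,\mathcal F_k$, each consisting of pairwise disjoint closed sets of diameter less than $\epsilon$, such that every point is covered by at least $k-n$ of the families. The proof below is a relative version of the Baire category argument of Hedberg \cite{Hed} and Kahane \cite{Kah}.

\begin{thm}\label{ext}
Let $X$ be a compactum with $\dim X\le n$, and let $k>2n$. Let $A\subseteq X$ be closed and non-empty, and let $\psi:A\to\R^k$ be continuous with each $\psi_i(A)$ nowhere dense in $\R$. Then the continuous extensions $\phi:X\to\R^k$ of $\psi$ which satisfy
\[ \lambda(\phi)\ge\min\left(\lambda(\psi),\,1-\frac{2n}{k}\right) \]
are uniformly dense among all continuous extensions of $\psi$.
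\end{thm}

\begin{proof}
The continuous extensions of $\psi$ form a non-empty complete metric space $\mathcal E$. Let $\mathcal U_s$ be the set of $\phi\in\mathcal E$ for which there are closed sets $G_1^s,\ldots,G_k^s\supseteq A$ satisfying (S1) and (S2) for this $s$, with $r=k-n$. By Lemma~\ref{lower}, every member of $\bigcap_s\mathcal U_s$ satisfies the required inequality. So it suffices to show that $\mathcal U_s$ is open and dense.

Let the sets $G_i^s$ witness that $\phi\in\mathcal U_s$. The pairs $(x,x')\in G_i^s\times G_i^s$ which satisfy neither alternative in (S2) form a compact set, on which $|\phi_i(x)-\phi_i(x')|$ is positive. Hence the same sets $G_i^s$ work for all maps close to $\phi$, and $\mathcal U_s$ is open.

For density take $\phi\in\mathcal E$ and $\delta>0$. Since $\psi_i(A)$ is compact and nowhere dense, it lies in the interior of a set $J_i$ which is a finite union of disjoint closed intervals, each of length less than $\delta$. Every open interval of length $2\delta$ has infinitely many points outside $J_i$. Choose Ostrand families whose members are so small that every $F\in\mathcal F_i$ has diameter less than $1/s$, that $\phi_i$ varies by less than $\delta$ on $F$, and that $\phi_i(F)\subseteq J_i$ if $F$ meets $A$.

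Put $G_i^s=A\cup\bigcup\mathcal F_i$, and define $\phi_i'$ on this set as follows. On $A$, and on the members of $\mathcal F_i$ which meet $A$, let $\phi_i'=\phi_i$. On each remaining member let $\phi_i'$ be constant. Choose these constants distinct, outside $J_i$, and so that $|\phi_i'-\phi_i|\le2\delta$. Then $\phi'_i$ is continuous on $G_i^s$, and by Tietze's theorem it extends over $X$ with $\|\phi_i'-\phi_i\|\le2\delta$.

Condition (S1) is clear. Suppose two points of $G_i^s$ have the same $\phi_i'$-value. If this value is in $J_i$ then both are at distance less than $1/s$ from $A$. Otherwise they lie in the same member of $\mathcal F_i$. So (S2) holds and $\phi'\in\mathcal U_s$.
\end{proof}

\subsection{The Examples}

\paragraph{Three Coordinates Suffice}

The non-open surjections of \cite[Proposition~2.1]{LLP} have the form $g\mapsto ag+g\circ h$, where $|a|>1$. Induced maps have no such weights, but three coordinates are enough to produce the operator $g(t)\mapsto 2g(t)-g(t/2)$. A similar doubling pattern appears, without topology and for a different purpose, in \cite{KNB}.

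\begin{proof}[Proof of Theorem~\ref{main1}(a)]
For $t\in I$ put $x_0(t)=(t,t,t/2)$, $x_1(t)=(t,0,t)$ and $x_2(t)=(0,t,t)$. Given $f\in C(T)$, define continuous functions on $I$ by
\begin{gather*}
h(t)=f(x_1(t))+f(x_2(t))-f(x_0(t)),\qquad g_3(t)=\sum_{j=0}^\infty2^{-j-1}h(2^{-j}t),\\
g_1(t)=f(x_1(t))-g_3(t),\qquad g_2(t)=f(x_2(t))-g_3(t).
\end{gather*}
Then $2g_3(t)-g_3(t/2)=h(t)$. Also $g_3(0)=f(0,0,0)$, so $g_1(0)=g_2(0)=0$. Hence $g_1(y_1)+g_2(y_2)+g_3(y_3)$ agrees with $f(y_1,y_2,y_3)$ at $x_1(t)$ and at $x_2(t)$. At $x_0(t)$ its value is
\[ f(x_1(t))+f(x_2(t))-2g_3(t)+g_3(t/2)=f(x_0(t)). \]
So the inclusion is basic. Now consider the measure
\begin{equation}\label{mu}
\mu=\sum_{j=0}^\infty2^{-j}\left(\delta_{x_1(2^{-j})}+\delta_{x_2(2^{-j})}-\delta_{x_0(2^{-j})}\right).
\end{equation}
Its first two marginals are both $2\delta_0$, and the third is
\[ \sum_{j=0}^\infty 2^{-j}\left(2\delta_{2^{-j}}-\delta_{2^{-j-1}}\right)=2\delta_1 . \]
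As $\mu$ has infinite support, the inclusion is not $\ell$-open by Lemma~\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(b)]
Suppose $X$ has a basic embedding in $\R^k$ which is not $\ell$-open. Lemma~\ref{crit} shows that $X$ is infinite and that $k\ne1$. We have $k\neq2$ by the theorem of \cite{LLP} quoted in the Introduction. If $\dim X\ge2$ then $k\ge2\dim X+1$ by Sternfeld's theorem \cite{St85}.

Conversely, let $X$ be infinite and $k\ge\max(3,2\dim X+1)$. Give $\R^k$ the maximum norm, and take $\theta\in C(X,\R^k)$ and $\epsilon>0$. Pick $A\subseteq X$ consisting of a non-trivial convergent sequence and its limit $a$, with $\theta$ within $\epsilon$ of $\theta(a)$ on $A$. The support of the measure $\mu$ in (\ref{mu}) is also a convergent sequence with its limit. So there is a homeomorphism $\chi$ of $A$ onto it, and we use $\chi$ to regard $\mu$ as a measure on $A$.

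Let $\psi=\theta(a)+\epsilon(\chi,0,\ldots,0):A\to\R^k$. This is basic by part~(a) and Tietze's theorem, so $\lambda(\psi)>0$. Each $\psi_i(A)$ is compact and countable, and hence nowhere dense. Further, $\psi$ has an extension within $2\epsilon$ of $\theta$. By Theorem~\ref{ext} and Lemma~\ref{dual} it has a basic extension $\phi$ within $3\epsilon$ of $\theta$. The marginals $\phi_i\mu=\psi_i\mu$ have finite support, so $\phi$ is not $\ell$-open.
\end{proof}

\paragraph{Many Coordinates Give Every $c>3$}

As in \cite{GF}, we improve the constant by averaging over a large number of coordinates.

\begin{proof}[Proof of Theorem~\ref{main3}(b)]
Choose $m\ge3$ with $(m-2)/(3m)>1/c$. Let $A$ be the one point compactification of the discrete set of triples $(j,e,a)$, where $j\ge0$ is an integer, $e=\pm1$ and $a\in\Z/m\Z$. Any partition of the triples into finite sets, together with $\{\infty\}$, is the family of fibers of a continuous real function on $A$: give the $l$th set the value $1/l$, and $\infty$ the value $0$. For $b\in\Z/m\Z$ let $u_b$ and $v_b$ be such functions, where
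\begin{itemize}
\item the fibers of $u_b$ are the pairs $\{(j,1,a),(j,-1,a+b)\}$, and
\item the fibers of $v_b$ are the sets $\{(j,e,a):a\ne b\}\cup\{(j-1,e,b)\}$, the last point being omitted when $j=0$.
\end{itemize}
Let $\psi:A\to\R^{3m}$ have each $u_b$ as a coordinate twice, and each $v_b$ once.

Let $\mu$ be the measure with mass $e(1-m)^{-j}$ at $(j,e,a)$ and no mass at $\infty$. It has infinite support. Every fiber of $u_b$ has measure zero, and so does every fiber of $v_b$ except the two with $j=0$. Thus the marginals of $\mu$ have finite support.

We show that $\lambda(\psi)\ge(m-2)/(3m)$. Take a measure $\nu$ on $A$. A mass at $\infty$ adds its absolute value to $\|\nu\|$ and to every $\|\psi_i\nu\|$, so we may assume there is none. Put $s_{j,e}=\sum_a\nu(j,e,a)$ and $S=\sum_{j,e}|s_{j,e}|$. Then
\begin{align*}
2\sum_b\|u_b\nu\|&=\sum_{j,e,a}\ \sum_{a'}|\nu(j,e,a)+\nu(j,-e,a')|\\
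&\ge\sum_{j,e,a}\big(m|\nu(j,e,a)|-|s_{j,-e}|\big)=m\|\nu\|-mS .
\end{align*}
Also $\|v_b\nu\|\ge S-2\sum_{j,e}|\nu(j,e,b)|$, so $\sum_b\|v_b\nu\|\ge mS-2\|\nu\|$. Adding gives $\sum_i\|\psi_i\nu\|\ge(m-2)\|\nu\|$, as claimed.

Now let $X$ be an infinite compactum of dimension $n$, and identify $A$ with a closed subset of $X$. Repeating all the coordinates of $\psi$ equally often does not change $\lambda(\psi)$, so we may assume that their number $k$ exceeds $3n$. Then $1-2n/k>1/3$, and Theorem~\ref{ext} gives an extension $\phi$ with $\lambda(\phi)>1/c$. It is $c$-good by Lemma~\ref{dual}, and $\mu$ shows that it is not $\ell$-open.
\end{proof}

\section{Conditions Which Force Openness}\label{isopen}

\subsection{From Norms to Supports}

Throughout this subsection $\mu$ is a measure on $X$ with finitely supported marginals. Put $N_i=|\supp\phi_i\mu|$ and $N=\sum_iN_i$. Let $P$ be the countable set of atoms of $\mu$, and let $\sigma=\mu\restriction(X\setminus P)$ be its non-atomic part. The marginal $\phi_i\sigma=\phi_i\mu-\phi_i(\mu\restriction P)$ is concentrated on a countable set $D_i$. Put $X_i=\phi_i^{-1}(D_i)$.

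In each of the two theorems below we first show that $\sigma=0$ and then count the atoms. To count them, take $t>0$ and define
\[ w(x)=\min\big(1,|\mu(\{x\})|/t\big)\ \text{ for } x\in P,\qquad W=\sum_{x\in P}w(x). \]
Then $W\le\|\mu\|/t$ is finite, and $W\to|P|$ (finite or not) as $t\to0$. For $y\in Y_i$ put $P_{i,y}=P\cap\phi_i^{-1}(y)$. Let $e_{i,y}$ be $1$ if $y\in\supp\phi_i\mu$ and $0$ otherwise, and set
\[ M_{i,y}=\frac12\Big(e_{i,y}+\sum_{x\in P_{i,y}}w(x)\Big). \]

\begin{lem}\label{trunc}
For each $i$ we have $\sum_yM_{i,y}=(N_i+W)/2$. If $\sigma=0$, then $w(x)\le M_{i,y}$ for all $x\in P_{i,y}$.
\end{lem}

\begin{proof}
The first claim is immediate. So is the second when $e_{i,y}=1$, because $w(x)\le1$. When $e_{i,y}=0$ the masses of the points of $P_{i,y}$ add up to zero. Hence $|\mu(\{x\})|$ is at most the sum of the absolute values of the other masses. The function $u\mapsto\min(1,u/t)$ is non-decreasing and countably subadditive on $[0,\infty)$, so $w(x)$ is at most the sum of the other weights in $P_{i,y}$. This says that $w(x)\le M_{i,y}$.
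\end{proof}

For finite bipartite graphs there is a well known relationship between lower $\ell_1$ bounds and expansion \cite{BGIKS}. Expansion by more than half the degree is also the classical condition giving the distance of expander codes \cite{SS}. The counting arguments below are in the same spirit. The truncation is what lets them handle a support which is not yet known to be finite.

\paragraph{Kolmogorov-Type Embeddings Are $\ell$-Open}

\begin{thm}\label{count1}
If $\phi$ is $r$-separating and $2r>k$, then $|\supp\mu|\le N/(2r-k)$. Hence $\phi$ is basic and $\ell$-open.
\end{thm}

\begin{proof}
Let the sets $G_i^s$ witness that $\phi$ is $r$-separating.

\emph{Step 1: $\sigma=0$.} Fix $i$. The $i$th marginal of $\sigma\restriction(X\setminus X_i)$ is the restriction of $\phi_i\sigma$ to $Y_i\setminus D_i$, which is zero. Applying (\ref{one}) to this measure, with $A$ empty, gives
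\[ \limsup_s|\sigma|(G_i^s\setminus X_i)\le\|\sigma\|/2 . \]
For $y\in D_i$ the set $G_i^s\cap\phi_i^{-1}(y)$ has diameter at most $1/s$, by (S2). As $|\sigma|$ is non-atomic and $X$ is compact, the $|\sigma|$-measure of this set tends to zero as $s\to\infty$. It is bounded by $|\sigma|(\phi_i^{-1}(y))$, which is summable over $y\in D_i$. So $|\sigma|(G_i^s\cap X_i)\to0$ by dominated convergence. Now (S1) gives
\[ r\|\sigma\|\le\limsup_s\sum_i|\sigma|(G_i^s)\le k\|\sigma\|/2 , \]
and therefore $\sigma=0$.

\emph{Step 2: counting atoms.} Since $P$ is countable, there is an infinite set of values of $s$ along which, for each $x\in P$ and each $i$, the statement `$x\in G_i^s$' is eventually true or eventually false. Let $R_i$ be the set of $x\in P$ for which it is eventually true. By (S1) each point of $P$ lies in at least $r$ of the sets $R_i$. By (S2) $\phi_i$ is one-to-one on $R_i$. So Lemma~\ref{trunc} gives
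\[ rW\le\sum_i\sum_{x\in R_i}w(x)\le\sum_i\sum_yM_{i,y}=\frac{N+kW}2 . \]
As $W$ is finite, $(2r-k)W\le N$. Letting $t\to0$ we get $|P|\le N/(2r-k)$.

Finally, $\lambda(\phi)\ge(2r-k)/k$ by Lemma~\ref{lower}. So $\phi$ is basic, and it is $\ell$-open by Lemma~\ref{crit}.
\end{proof}

For a Kolmogorov-type embedding we have $2r-k=1$. So a measure whose marginals are supported in a finite set $F\subseteq Z$ has at most $|F|$ points in its support. Together with the last claim of Lemma~\ref{crit}, this proves part~(a) of Theorem~\ref{main2}.

The ratio $r/k>1/2$ in Theorem~\ref{count1} cannot be lowered to $r/k>\rho$ for any $\rho<1/2$. Indeed, add $2l$ further copies of $u_0$ to the map $\psi:A\to\R^{3m}$ in the proof of Theorem~\ref{main3}(b). The new map is still basic and not $\ell$-open. As $A$ is the union of two closed sets on which $u_0$ is one-to-one, the new map is $l$-separating, with $k=2l+3m$.

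\paragraph{$c$-Good Embeddings Are $\ell$-Open For Small Enough $c$}

Here there are no covers to work with, and we test $c$-goodness on a measure with random signs instead.

\begin{lem}\label{signs}
Let $(w_j)_j$ be a countable family with $0\le w_j\le M$ and $\sum_jw_j\le2M$. If the $\varepsilon_j$ are independent, uniformly distributed signs, then $\mathbb E\,|\sum_j\varepsilon_jw_j|\le M$.
\end{lem}

\begin{proof}
By dominated convergence we may assume that the family is finite. The expectation is a convex function of $(w_j)_j$, so it is enough to check the vertices of the polytope given by the hypotheses. At a vertex at most two coordinates equal $M$ and the rest are zero. The expectation there is at most $M$, because $\mathbb E|\varepsilon_1|=\mathbb E|\varepsilon_1+\varepsilon_2|=1$.
\end{proof}

\begin{thm}\label{count2}
If $\lambda=\lambda(\phi)>1/2$, then $|\supp\mu|\le N/((2\lambda-1)k)$. Hence $\phi$ is $\ell$-open.
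\end{thm}

\begin{proof}
\emph{Step 1: $\sigma=0$.} Suppose not. As $\phi_i\sigma$ is concentrated on $D_i$, we have $\|\phi_i\sigma\|\le|\sigma|(X_i)$. Hence
\[ \sum_i|\sigma|(X_i)\ge\lambda k\|\sigma\|>k\|\sigma\|/2 . \]
So the set of points lying in more than $k/2$ of the $X_i$ has positive $|\sigma|$-measure, and is therefore uncountable. Label each such point $x$ with the set of pairs $(i,\phi_i(x))$ for which $x\in X_i$. There are only countably many labels, so two distinct points $x$ and $x'$ agree in more than $k/2$ coordinates. For $\nu=\delta_x-\delta_{x'}$ we then have $\sum_i\|\phi_i\nu\|<k=k\|\nu\|/2$. This contradicts $\lambda>1/2$.

\emph{Step 2: counting atoms.} Choose independent uniform signs $\varepsilon_x$ for $x\in P$, and put $\nu=\sum_{x\in P}\varepsilon_xw(x)\delta_x$. Then $\|\nu\|=W$ for every choice of signs. By Lemma~\ref{trunc}, the weights on $P_{i,y}$ satisfy the hypotheses of Lemma~\ref{signs} with $M=M_{i,y}$. Therefore
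\[ \lambda kW\le\mathbb E\sum_i\|\phi_i\nu\|=\sum_{i,y}\mathbb E\,\Big|\sum_{x\in P_{i,y}}\varepsilon_xw(x)\Big|\le\sum_{i,y}M_{i,y}=\frac{N+kW}2 . \]
Thus $(2\lambda-1)kW\le N$. Let $t\to0$ to get the bound, and then apply Lemma~\ref{crit}.
\end{proof}

If $\phi$ is $c$-good and $c<2$, then $\lambda(\phi)>1/2$ by Lemma~\ref{dual}. So part~(a) of Theorem~\ref{main3} follows.

\subsection{Sternfeld Embeddings of General Type}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Let $B\subseteq X$ be $\sigma$-compact. The set $B\setminus S_i(B)$ is a projection of
\[ \{(x,x')\in B\times B: x\ne x',\ \phi_i(x)=\phi_i(x')\}, \]
and so is $\sigma$-compact. Hence $S_i(B)$ is Borel and $E(B)$ is $\sigma$-compact.

Suppose $\mu$ is concentrated on $B$ and has finitely supported marginals. As $\phi_i$ is one-to-one on $S_i(B)$, the set $H_i=S_i(B)\cap\phi_i^{-1}(\supp\phi_i\mu)$ is finite. For compact $K\subseteq S_i(B)\setminus H_i$ we have $B\cap\phi_i^{-1}(\phi_i(K))=K$, and so
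\[ \mu(K)=(\phi_i\mu)(\phi_i(K))=0 . \]
By regularity the restriction of $\mu$ to $S_i(B)\setminus H_i$ is zero. It follows that $\mu$ differs from $\mu\restriction E(B)$ by a finitely supported measure. In particular $\mu\restriction E(B)$ again has finitely supported marginals.

Now take any measure on $X$ with finitely supported marginals, and apply this step to $B=X,E(X),E^2(X),\ldots$ in turn. Since $E^m(X)$ is empty for some $m$, the measure has finite support. The embedding is basic \cite{St89}, so it is $\ell$-open by Lemma~\ref{crit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGIKS} R.~Berinde, A.~C.~Gilbert, P.~Indyk, H.~Karloff and M.~J.~Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, arXiv:0804.4666.

\bibitem{GF} P.~Gartside and Z.~Feng, Spaces $\ell$-dominated by $I$ or $\R$, Topology Appl. 219 (2017), 1--8.

\bibitem{Hed} T.~Hedberg, The Kolmogorov superposition theorem, Appendix II in H.~S.~Shapiro, \emph{Topics in Approximation Theory}, Lecture Notes in Math. 187, Springer, 1971.

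\bibitem{Kah} J.-P.~Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov, J. Approx. Theory 13 (1975), 229--234.

\bibitem{KKS} J.~K\c{a}kol, O.~Kurka and W.~\'Sliwa, Lotz--Peck--Porta and Rosenthal's theorems for spaces $C_p(X)$, arXiv:2509.08634.

\bibitem{KNB} A.~K{\l}opotowski, M.~G.~Nadkarni and K.~P.~S.~Bhaskara Rao, Geometry of good sets in $n$-fold Cartesian product, arXiv:math/0406571.

\bibitem{Kol} A.~N.~Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, Amer. Math. Soc. Transl. (2) 28 (1963), 55--59.

\bibitem{LLP} A.~Leiderman, M.~Levin and V.~Pestov, On linear continuous open surjections of the spaces $C_p(X)$, Topology Appl. 81 (1997), 269--279.

\bibitem{LMP} A.~Leiderman, S.~A.~Morris and V.~Pestov, The free abelian topological group and the free locally convex space on the unit interval, J. London Math. Soc. 56 (1997), 529--538.

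\bibitem{Lev} M.~Levin, A property of $C_p[0,1]$, Trans. Amer. Math. Soc. 363 (2011), 2295--2304. Problem numbers refer to arXiv:0806.2719.

\bibitem{Ost} P.~A.~Ostrand, Dimension of metric spaces and Hilbert's problem 13, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{Rud} W.~Rudin, \emph{Functional Analysis}, second edition, McGraw-Hill, 1991.

\bibitem{SS} M.~Sipser and D.~A.~Spielman, Expander codes, IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\bibitem{St85} Y.~Sternfeld, Dimension, superposition of functions and separation of points, in compact metric spaces, Israel J. Math. 50 (1985), 13--53.

\bibitem{St89} Y.~Sternfeld, Hilbert's 13th problem and dimension, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, Springer, 1989, 1--49.

\end{thebibliography}

\end{document}
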